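\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Generalized Hopf Maps of Minimal Dimension and Entanglement in Qubit Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hopf maps of two and three qubits split a state into the Bloch vector of one qubit and a set of coordinates that measure its entanglement. We find the smallest sphere that can be the target of a continuously differentiable map of this kind for $n$ qubits. For every $n\ge4$ it is $\bm S^{2^n+3}$. Four qubits therefore require $\bm S^{19}$, and no modification of the proposed sedenionic map to $\bm S^{16}$ can work. The minimum is attained by an explicit real-analytic map whose entanglement measure is exactly the tangle. The minimal number of entanglement coordinates is also determined for two qubits against the rest, for full separability, and for every partition of four qubits.
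\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

Entanglement is a geometric property of a pure state: the product states form a submanifold of the sphere of unit vectors, and an entanglement measure records how far a state lies from it. For a few qubits this geometry is described by the Hopf fibrations. The first one, $\bm S^3\to\bm S^2$, gives the Bloch sphere. The second, $\bm S^7\to\bm S^4$, describes two qubits \cite{MOSS}, and the third, $\bm S^{15}\to\bm S^8$, describes three \cite{CHEN}. In both cases three coordinates of the base are the Bloch vector of one qubit, and the squares of the others add up to its tangle \cite{COFF} with the remaining qubits.

There is no fourth Hopf fibration \cite{ADAMS}, but one can still ask for a map with these entanglement properties. Pinilla and Luthra \cite{PIN} used sedenions to propose a four-qubit map $\bm S^{31}\to\bm S^{16}$ and an associated measure; see \cite{SZA} for a recent discussion. Since the sedenion norm is not multiplicative, their quadratic coordinates do not always lie on the unit sphere. Their reported values also differ on states related by local unitaries. This leaves open whether the construction can be repaired, and what the target should be.

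The closest mathematical results concern isoparametric hypersurfaces, for which these product states form a focal submanifold. Its topology and normal bundle are studied in \cite{WANG,QTY}. Nontriviality of the normal bundle rules out $\bm S^{16}$, but not any larger sphere. In the other direction, Lagrange's identity writes the four-qubit tangle with $56$ real squares \cite{BHA,GT}, and a gradient identity of Ge and Tang \cite{GT} writes it on the sphere with $32$. These give maps to $\bm S^{58}$ and $\bm S^{34}$. The number of squares of quadratic forms is studied in \cite{GJZ}.

Our goal is to find the exact minimum among all continuously differentiable maps, for any number of qubits. In section \ref{sec:two} we recall the known cases and state the property to be generalized. In section \ref{sec:four} we construct a map to $\bm S^{2^n+3}$, prove that no smaller sphere is possible for $n\ge4$, and evaluate its measure on known states. Section \ref{sec:other} treats other forms of separability. We close with the cases that remain open.

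\section{\label{sec:two}Hopf maps of two and three qubits}

\subsection{Second and third Hopf fibrations}

Let $n\ge2$ and $d=2^{n-1}$. A pure state of $n$ qubits is a point of $\bm S=\bm S^{4d-1}$,
\begin{equation}
|\Psi\rangle=|0\rangle\otimes u+|1\rangle\otimes v,\qquad |u|^2+|v|^2=1,
\end{equation}
with $u,v\in\mathbb C^d$. The Bloch vector $\bm r$ of the first qubit $A$ is given by
\begin{equation}
r_1+ir_2=2\langle u|v\rangle,\qquad r_3=|u|^2-|v|^2 .
\end{equation}
For $n=2$ and $n=3$ the vectors $u,v$ can be identified with quaternions and octonions, respectively. After ordering the coordinates, the Hopf map takes the form \cite{MOSS,CHEN}
\begin{equation}
\label{eq:classical}
h(\Psi)=(\bm r,Y)\in\bm S^{2d},\qquad Y\in\mathbb R^{2d-2}.
\end{equation}

\subsection{Relation with the tangle}

The measure attached to (\ref{eq:classical}) is $E=|Y|^2$. It equals the tangle
\begin{equation}
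\tau=4\det\rho_A=1-|\bm r|^2 .
\end{equation}
The zeros of $\tau$ are the product states $a\otimes w$. They form a compact submanifold $\Sigma\subset\bm S$ of codimension $2d-2$. By the Schmidt decomposition, $\tau=\sin^22t$, where $t\in[0,\pi/4]$ is the distance from $\Psi$ to $\Sigma$. Thus $Y$ detects entanglement to first order in the distance, and this is the property that we keep.

We call a $C^1$ map $Y:\bm S\to\mathbb R^N$ a system of \emph{entanglement coordinates} if, for some constant $C>0$,
\begin{equation}
\label{eq:def}
Y|_\Sigma=0,\qquad |Y(\Psi)|\ge C\,\mathrm{dist}(\Psi,\Sigma).
\end{equation}
A \emph{generalized Hopf map} is a $C^1$ map
\begin{equation}
h=(X,Y):\bm S\to\bm S^{N+2}\subset\mathbb R^3\times\mathbb R^N
\end{equation}
such that $X=\bm r$ on $\Sigma$ and $Y$ satisfies (\ref{eq:def}). Every $C^1$ map into a unit sphere whose first three coordinates are $\bm r$ is of this kind, because then $|Y|^2=\tau$.

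Both differentiability and the inequality in (\ref{eq:def}) are needed for the question to have content. Without the first one could use $(\bm r,\sqrt\tau)\in\bm S^3$, and without the second one could normalize $(\bm r,\tau)$.

Let $\nu$ be the normal bundle of $\Sigma$ in $\bm S$. By compactness, (\ref{eq:def}) holds if and only if $Y^{-1}(0)=\Sigma$ and the derivative $\mathcal A=dY|_\nu$ is injective on each fibre. The orthogonal complements of the images of $\mathcal A$ then form a vector bundle $\eta$ over $\Sigma$, with
\begin{equation}
\label{eq:excess}
\nu\oplus\eta\cong\Sigma\times\mathbb R^N .
\end{equation}
Two bundles are \emph{stably equivalent} if they become isomorphic after adding trivial bundles, possibly of different ranks. Since $T\Sigma\oplus\nu\oplus\mathbb R$ is trivial, $\eta$ is stably equivalent to $T\Sigma$.

\section{\label{sec:four}Hopf maps of four and more qubits}

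For $n=2,3$ the number of entanglement coordinates equals the codimension $2^n-2$ of $\Sigma$. From four qubits on, exactly three more are needed.

\begin{theorem}
\label{thm:main}
Let $n\ge4$. The least number of entanglement coordinates for one qubit against the rest is $2^n+1$. A generalized Hopf map $\bm S^{2^{n+1}-1}\to\bm S^m$ exists if and only if $m\ge2^n+3$. For $m=2^n+3$ there is a real-analytic one with $X=\bm r$ and $E=\tau$ on all states.
\end{theorem}

\subsection{Construction of the map}

We pair consecutive amplitudes $a,a'$ into quaternions $a+a'j$, so that $u,v\in\mathbb H^{d/2}$. This is the first Cayley--Dickson step of \cite{PIN}, and no further step will be used. Quaternions act on these vectors from the left, and the action of $i$ is the original complex structure. We write $(\cdot,\cdot)$ for the real inner product. For $q,q'\in\mathbb H$,
\begin{equation}
\label{eq:rules}
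(qu,v)=(u,\bar qv),\qquad (qu,q'u)=(q,q')|u|^2 .
\end{equation}
Define
\begin{equation}
x=\frac{u+jv}{\sqrt2},\quad y=\frac{u-jv}{\sqrt2},\quad R=r_3+r_1j-r_2k .
\end{equation}
The change from $(u,v)$ to $(x,y)$ is orthogonal, so $|x|^2+|y|^2=1$. From (\ref{eq:rules}),
\begin{eqnarray}
2(x,y)&=&|u|^2-|v|^2=r_3,\nonumber\\
2(x,jy)&=&(u+jv,\,ju+v)=2(u,v)=r_1,\nonumber\\
2(x,ky)&=&(u+jv,\,ku+iv)=2(u,iv)=-r_2 .\nonumber
\end{eqnarray}
With $V=\mathrm{span}_{\mathbb R}\{1,j,k\}$ these equations read
\begin{equation}
\label{eq:R}
2(x,qy)=(R,q)\qquad\text{for all }q\in V .
\end{equation}
Taking $q=R$ gives the identity behind the construction,
\begin{equation}
\label{eq:key}
|x-Ry|^2=|x|^2-|R|^2+|R|^2|y|^2=\tau|x|^2 .
\end{equation}
Up to a constant, $x-Ry$ consists of half of the components of the gradient used in \cite{GT}. By (\ref{eq:key}), this half misses entanglement only where $x=0$. There $R=0$ and $\tau=1$, so one additional coordinate is enough. We set
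\begin{equation}
\label{eq:map}
h(\Psi)=\left(\bm r,\ \frac{x-Ry}{\sqrt{|x|^2+\tau}},\ \frac{\tau}{\sqrt{|x|^2+\tau}}\right).
\end{equation}
The denominator never vanishes, so $h$ is real-analytic on $\bm S$. Its last $2d+1$ coordinates satisfy
\begin{equation}
E=\frac{\tau|x|^2+\tau^2}{|x|^2+\tau}=\tau=1-|\bm r|^2 .
\end{equation}
Hence $h$ maps into $\bm S^{2d+3}$, which proves the existence part of Theorem \ref{thm:main}.

There is also a rational map to the same sphere, with the usual two-step form $h_2\circ h_1$. Take $h_1=(\bm r,x-Ry)\in\mathbb R^{2d+3}$, and let $h_2$ be the inverse stereographic projection. Since $1-|h_1|^2=\tau|y|^2$,
\begin{equation}
h_2\circ h_1=\frac{\left(2\bm r,\ 2(x-Ry),\ \tau|y|^2\right)}{2-\tau|y|^2}.
\end{equation}
This equals $(\bm r,0,0)$ on $\Sigma$. Its measure is $\tau$ times the strictly positive function $(4|x|^2+\tau|y|^4)/(2-\tau|y|^2)^2$, so it is a generalized Hopf map too.

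The same variables show the known product structure of $\Sigma$. On $\Sigma$ we have $|R|=1$ and $x=Ry$. Conversely, if $x=qy$ with $q\in V$ of unit length, then (\ref{eq:R}) gives $R=q$ and $\tau=0$. Therefore $\Psi\mapsto(R,\sqrt2\,y)$ is a diffeomorphism
\begin{equation}
\label{eq:product}
\Sigma\cong\bm S^2\times\bm S^{2d-1}.
\end{equation}

\subsection{Minimality of the target sphere}

Suppose that $Y$ is a system of at most $2d$ entanglement coordinates. After adding zero coordinates we may assume that $N=2d$, so that $\eta$ in (\ref{eq:excess}) has rank two. We show that $d\le4$ by computing the parity of one degree in two ways.

The normal space of $\Sigma$ at $|0\rangle\otimes z$ consists of the vectors $|1\rangle\otimes w$ with $\langle z|w\rangle=0$. Write $\mathcal A_zw$ for the derivative of $Y$ along such a vector. By (\ref{eq:rules}), $\langle z|jz\rangle=0$. We can therefore define
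\begin{equation}
\label{eq:f}
f:\bm S^{2d-1}\to\bm S^{2d-1},\qquad f(z)=\frac{\mathcal A_z(jz)}{|\mathcal A_z(jz)|}.
\end{equation}

\emph{Step 1: the degree of $f$ is even.} We use cohomology with coefficients in $\mathbb Z_2$, and the standard properties of Thom and Stiefel--Whitney classes \cite{MS}. Let $\alpha$ generate $H^{2d-1}(\mathbb R^{2d}\setminus0)$. Its coboundary $\delta\alpha$ generates $H^{2d}(\mathbb R^{2d},\mathbb R^{2d}\setminus0)$.

Identify a thin tube $U$ around $\Sigma$ with a disc bundle in $\nu$. Since $Y$ is $C^1$ and $\mathcal A$ is injective, the tube can be chosen so that $|Y(\xi)-\mathcal A\xi|<|\mathcal A\xi|$ for $\xi\ne0$. Then $Y$ and $\mathcal A$ are homotopic as maps of pairs
\[
(U,U\setminus\Sigma)\to(\mathbb R^{2d},\mathbb R^{2d}\setminus0).
\]
Under (\ref{eq:excess}), $\delta\alpha$ pulls back to the Thom class of $\nu\oplus\eta$. This is the product $\theta_\nu\theta_\eta$ of the two Thom classes. The restriction of $\theta_\eta$ to the zero section is $w_2(\eta)$, and so
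\begin{equation}
Y^*\delta\alpha=\mathcal A^*\delta\alpha=\theta_\nu\,w_2(\eta).
\end{equation}
Now $w_2(\eta)=w_2(T\Sigma)=0$ by (\ref{eq:product}). By excision, $\delta Y^*\alpha=0$ in $H^{2d}(\bm S,\bm S\setminus\Sigma)$. The map
\[
\delta:H^{2d-1}(\bm S\setminus\Sigma)\to H^{2d}(\bm S,\bm S\setminus\Sigma)
\]
is injective because $H^{2d-1}(\bm S)=0$. Hence $Y^*\alpha=0$, and $Y/|Y|$ has even degree on every $(2d-1)$-sphere mapped into $\bm S\setminus\Sigma$. We apply this to the sphere of entangled states
\begin{equation}
z\mapsto\cos\epsilon\,|0\rangle\otimes z+\sin\epsilon\,|1\rangle\otimes jz
\end{equation}
with small $\epsilon>0$. On it $Y/|Y|$ is homotopic to $f$, so $\deg f$ is even.

\emph{Step 2: an even degree forces $d\le4$.} Over the sphere of states $|0\rangle\otimes z$ the bundle $\eta$ is trivial, because $\pi_{2d-2}(O(2))=0$ for $d\ge2$. Choose a continuous frame $e_1(z),e_2(z)$ for it. For $\langle z|w\rangle=0$ and $\lambda\in\mathbb C$ put
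\begin{equation}
G_z(w+\lambda z)=\mathcal A_zw+(\mathrm{Re}\,\lambda)\,e_1(z)+(\mathrm{Im}\,\lambda)\,e_2(z).
\end{equation}
This is an invertible real-linear map of $\mathbb R^{2d}$ that depends continuously on $z$. It defines a multiplication
\begin{equation}
\mu:\bm S^{2d-1}\times\bm S^{2d-1}\to\bm S^{2d-1},\quad \mu(z,z')=\frac{G_zz'}{|G_zz'|}.
\end{equation}
The degree of $\mu$ in $z'$ is $\pm1$. Let $p$ be its degree in $z$. We have $f(z)=\mu(z,jz)$, and $z\mapsto jz$ has degree one, so $\deg f=p\pm1$. By Step 1, $p$ is odd.

The Hopf construction turns a multiplication of bidegree $(p,\pm1)$ into a map $\bm S^{4d-1}\to\bm S^{2d}$ of Hopf invariant $\pm p$ \cite{SE}. By Adams' theorem \cite{ADAMS}, an odd Hopf invariant occurs only for $2d=2,4,8$. Thus $n\le3$, and Theorem \ref{thm:main} is proved. \hfill$\square$

Only the evenness of $d$ was used. For a qubit coupled to any system of even dimension $d\ge6$, the smallest target is therefore $\bm S^{2d+3}$.

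\subsection{Four qubits and known states}

For $n=4$ we have $u=(q_1,\dots,q_4)$ and $v=(q_5,\dots,q_8)$, where $q_1=a_{0000}+a_{0001}j,\ \dots,\ q_8=a_{1110}+a_{1111}j$. Apart from their common denominator, the seventeen entanglement coordinates in (\ref{eq:map}) are $\tau$ and the components of
\begin{equation}
\frac{(1-R)\,q_l+(1+R)\,j\,q_{l+4}}{\sqrt2},\qquad l=1,\dots,4 .
\end{equation}
The product states go to the Bloch sphere in $\bm S^{19}$. The inverse image of each point of that sphere is the state sphere $\bm S^{15}$ of the other three qubits, to which the third Hopf fibration applies. This is the picture sought in \cite{PIN}.

The measure $E=4\det\rho_A$ is invariant under local unitaries. For the $GHZ$ state, $\bm r=0$ and $E=1$. For the $W$ state with one excitation, $\bm r=(0,0,\frac12)$ and $E=\frac34$. Flipping all four qubits gives the $W$ state with three excitations, again with $E=\frac34$. The values reported in \cite{PIN} for these two equivalent states are $\frac12$ and $\frac34$. By Theorem \ref{thm:main}, no other choice of sedenions can produce the tangle from fourteen differentiable coordinates.

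\section{\label{sec:other}Other forms of separability}

Consider now any partition of the qubits into $K\ge2$ blocks. In this section $\Sigma$ is the manifold of unit vectors that are products over the blocks, and $c$ is its codimension in $\bm S$. Definition (\ref{eq:def}) and the description of $\eta$ apply without change. We denote the least number of entanglement coordinates by $N_{\min}$.

\subsection{Coordinates from a bounding manifold}

The role of the tangle is played by
\begin{equation}
Q=\frac2K\sum_{i=1}^K\left(1-\mathrm{Tr}\,\rho_i^2\right),
\end{equation}
where $\rho_i$ is the reduced state of block $i$. For two blocks this is the squared $I$-concurrence \cite{RUN}. For blocks of one qubit it is the Meyer--Wallach measure \cite{MW}.

\begin{lemma}
\label{lem:Q}
If there is a smooth system of $N$ entanglement coordinates, then there is one with $|Y|^2=Q$.
\end{lemma}

\emph{Proof.} A normal vector $\xi$ at $\bigotimes_ie_i$ is a sum of terms that are orthogonal to $e_i$ in at least two blocks. Let $\xi_i$ be the part of $\xi$ that is orthogonal to $e_i$ in block $i$. The quantity $1-\mathrm{Tr}\,\rho_i^2$ is twice the sum of the squared moduli of the $2\times2$ minors of the amplitude matrix of that block against the rest. It therefore equals $2|\xi_i|^2+O(|\xi|^3)$, and the Hessian of $Q$ is positive definite on $\nu$. By the Morse--Bott lemma \cite{NIC}, a tube and a metric on $\nu$ can be chosen so that $Q=|\xi|^2$.

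Write $\mathcal A=\mathcal A_0P$, with $\mathcal A_0$ isometric and $P$ positive definite. Let $Y'=\chi\mathcal A_0\xi+(1-\chi)Y$, where the cutoff $0\le\chi\le1$ is supported in a thin tube and equals one near $\Sigma$. In that tube $(Y',\mathcal A_0\xi)>0$ for $\xi\neq0$, so $Y'$ vanishes only on $\Sigma$. The map $\sqrt Q\,Y'/|Y'|$ equals $\mathcal A_0\xi$ near $\Sigma$, and so it is smooth on all of $\bm S$. \hfill$\square$

Adjoining the traceless parts of the $\rho_i$, multiplied by $\sqrt{2/K}$, then gives a map into a sphere. It remains to count coordinates. The next lemma adapts the construction of smooth complete intersections from bounding manifolds; compare \cite{BK} for $g=0$.

\begin{lemma}
\label{lem:W}
Suppose that $\Sigma$ is the boundary of a compact manifold $W$ with $2\dim W+1\le\dim\bm S$, and that $TW$ is stably equivalent to a bundle $\eta'$ of rank $g$. Then there is a smooth system of $c+g$ entanglement coordinates.
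\end{lemma}

\emph{Proof.} The hypothesis says that $c\ge\dim W+2$. In particular $\nu$ has a nowhere vanishing section, which gives an embedded two-sided collar of $\Sigma$. Let $W^+$ be $W$ with an outer collar attached. By the relative Whitney embedding theorem \cite{HIR}, the embedding of a smaller collar extends to an embedding $W^+\subset\bm S$.

The normal bundle $\nu'$ of $W^+$ has rank $c-1$. The bundle $\nu'\oplus\eta'$ is stably trivial and its rank exceeds $\dim W$, so it is trivial \cite{HUS}. Hence there is a smooth map $\mathcal B:\nu'\to\mathbb R^{c-1+g}$ that is linear and injective on each fibre.

Identify $\nu'$ over the interior of $W^+$ with an open tube in $\bm S$. Choose a function $\varphi_0$ on $W^+$ that is negative inside $W$, is positive outside $W$, and vanishes on $\Sigma$ with nonzero derivative. On the tube put $\varphi=\varphi_0+|\xi|^2$. The set $\{\varphi\le0\}$ is compact. Take a cutoff $0\le\chi\le1$ with compact support in the tube and equal to one near this set, and define
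\begin{equation}
Y=\left(\chi\,\mathcal B\xi,\ \chi\varphi+1-\chi\right).
\end{equation}
The last component is positive outside $\{\varphi\le0\}$, and near that set $Y=(\mathcal B\xi,\varphi)$. Thus $Y^{-1}(0)=\Sigma$, and $dY$ is injective on $\nu\cong\nu'|_\Sigma\oplus\mathbb R$. \hfill$\square$

\subsection{Partitions with a large block}

Let the blocks have Hilbert space dimensions $a_1,\dots,a_{K-1}$ and $b$. Put
\begin{equation}
B=\prod_i\mathbb{CP}^{a_i-1},\qquad s=\sum_i(a_i-1).
\end{equation}
Let $L_i$ be the tautological line bundles over $B$, and let $L=\bigotimes_iL_i$. Define $g$ as the least rank of a real bundle over $B$ that is stably equivalent to
\begin{equation}
\gamma=a_1L_1\oplus\dots\oplus a_{K-1}L_{K-1}\oplus bL .
\end{equation}
This number is called the geometric dimension of $\gamma$.

\begin{theorem}
\label{thm:block}
If $b>s$ and at least two qubits lie outside the last block, then
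\[
N_{\min}=c+g,\qquad c=2(2^n-b-s).
\]
The minimum is attained by a smooth $Y$ with $|Y|^2=Q$.
\end{theorem}

\emph{Proof.} A product state determines a point of $B$ and a unit vector in the fibre of $L\otimes\mathbb C^b$ over it. Thus $\Sigma$ is the boundary of the disc bundle $W$ of $bL$, and $\dim W=2s+2b$. This gives the value of $c$. As a real bundle, $T\mathbb{CP}^{a_i-1}$ is stably equivalent to $a_iL_i$ \cite{MS}. Hence $TW$ and $T\Sigma$ are stably equivalent to the pullbacks of $\gamma$. Since
\[
2\dim W+1\le8b-3<8b-1\le\dim\bm S,
\]
Lemmas \ref{lem:W} and \ref{lem:Q} give the upper bound.

Conversely, the real rank $2b$ of $bL$ exceeds $\dim B=2s$, so $\Sigma\to B$ has a section. For any system of $N$ entanglement coordinates, the pullback of $\eta$ by this section has rank $N-c$ and is stably equivalent to $\gamma$. Hence $N-c\ge g$. \hfill$\square$

Theorems \ref{thm:main} and \ref{thm:block} together cover every bipartition of $n\ge4$ qubits. We evaluate $g$ in two families, both with $b=2^{n-2}\ge4$.

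\emph{Two qubits against the rest.} Here $B=\mathbb{CP}^3$ and $\gamma=(b+4)L$. The first Pontryagin class is $p_1(\gamma)=(b+4)\omega^2$, where $\omega=c_1(L)$. It is nonzero, so $g\ge2$.

The real bundle $2L$ is the pullback, under $\mathbb{CP}^3\to\mathbb{HP}^1=\bm S^4$, of the quaternionic Hopf bundle. That bundle generates $\pi_3(SO)=\mathbb Z$, and its even multiples come from $\pi_3(SO(3))$. Since $4$ divides $b+4$, we get $g\le3$.

Every plane bundle over $\mathbb{CP}^3$ is a tensor power $L^{\otimes l}$, with $p_1=l^2\omega^2$. The group of stable real bundles over $\mathbb{CP}^3$ is infinite cyclic and generated by $L$ \cite{FUJ}, so $p_1$ determines the stable class. Thus $g=2$ exactly when $b=(l-2)(l+2)$ for some $l$. Both factors must then be powers of two, which forces $b=32$. Therefore
\begin{equation}
N_{\min}=\begin{cases}3\cdot2^{n-1}-3,& n\ge4,\ n\ne7,\\ 188,& n=7.\end{cases}
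\end{equation}

\emph{Two single qubits and the rest.} Here $B=\bm S^2\times\bm S^2$; put $\omega_i=c_1(L_i)$. The suspension of $B$ is homotopy equivalent to $\bm S^3\vee\bm S^3\vee\bm S^5$, so stable real bundles over $B$ are classified by $w_2$ and $p_1$. We have $w_2(\gamma)=0$ and $p_1(\gamma)=2b\,\omega_1\omega_2\ne0$. The complex line bundle with $c_1=2\omega_1+(b/2)\omega_2$ has the same classes. Hence $g=2$ and
\begin{equation}
N_{\min}=3\cdot2^{n-1}-2,\qquad n\ge4 .
\end{equation}

\subsection{Fully separable states}

For full separability no coordinates beyond the codimension are needed.

\begin{theorem}
\label{thm:full}
For the partition of $n\ge4$ qubits into single qubits, $N_{\min}=2^{n+1}-2n-2$. The Meyer--Wallach measure is a sum of this many squares of smooth functions on $\bm S$, and of no fewer.
\end{theorem}

\emph{Proof.} Now $\Sigma$ is the unit circle bundle of the line bundle $L\subset B\times\mathbb C^{2^n}$ of product vectors over $B=(\bm S^2)^n$. Its codimension is $c=2^{n+1}-2n-2$, and $N_{\min}\ge c$ by (\ref{eq:excess}). For $n\ge4$ we have $2(2n+2)+1\le\dim\bm S$. By the two lemmas, it suffices to show that $\Sigma$ bounds a manifold with stably trivial tangent bundle. The construction below is a direct form of the known relation between circle bundles and the complex $J$-homomorphism; compare \cite{LS}.

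First, $B$ embeds as a hypersurface in $\bm S^{2n+1}$. Indeed, if $B'$ is a closed hypersurface of $\mathbb R^l$, then the boundary of a tube around $B'$ in $\mathbb R^{l+2}$ is $B'\times\bm S^2$. Take a collar $B\times[-1,1]\subset\bm S^{2n+1}$, with second coordinate $t$. Choose a smooth nondecreasing function $\vartheta(t)$ that equals $0$ near $-1$ and $2\pi$ near $1$, with $\vartheta(0)=\pi$ and $\vartheta'(0)>0$.

For $\zeta\in\bm S^{2n+1}$ and $\sigma\in[0,1]$ we define an operator $T(\zeta,\sigma)$ on $\mathbb C^{2^n}$. Outside the collar it is the identity. On the collar it is the identity on $L^\perp$, and on $L$ it multiplies by
\begin{equation}
\kappa=1-\sigma+\sigma e^{i\vartheta(t)} .
\end{equation}
It is singular only at $t=0$, $\sigma=\frac12$, where $\partial_\sigma\kappa=-2$ and $\partial_t\kappa=-i\vartheta'(0)/2$.

Let $H$ be the hemisphere $|w|^2+\lambda^2=1$, $\lambda\ge0$, in $\mathbb C^{2^n}\times\mathbb R$. On $\Omega=\bm S^{2n+1}\times[0,1]\times H$ consider the equation
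\begin{equation}
\label{eq:bordism}
T(\zeta,\sigma)\,w=\lambda e .
\end{equation}
By Sard's theorem we can choose $e\in\mathbb C^{2^n}$ to be a regular value of $Tw/\lambda$ on the interior of $\Omega$.

The equation is also regular on each boundary face. For $\sigma=0$ or $\sigma=1$ the operator $T$ is invertible. There is then one regular solution $w/\lambda=T^{-1}e$ for each $\zeta$, and none with $\lambda=0$. For $\lambda=0$ the solutions have $t=0$, $\sigma=\frac12$ and $w$ a unit vector of $L$, so they form a copy of $\Sigma$. At these points, variations of $w$ give all directions in $L^\perp$, and variations of $\sigma$ and $t$ give all directions in $L$.

The solutions of (\ref{eq:bordism}) therefore form a compact manifold $W_0$ of dimension $2n+2$, bounded by $\Sigma$ and two standard spheres. Its normal bundle in $\Omega$ is trivial and $T\Omega$ is stably trivial, so $TW_0$ is stably trivial. Fill the two spheres with discs, and let $W$ be the component that contains $\Sigma$. Removing from $W$ any of these discs that it contains, together with thin tubes joining them to $\Sigma$, leaves a manifold diffeomorphic to $W$ and contained in $W_0$. Hence $TW$ is stably trivial. \hfill$\square$

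These results cover all partitions of four qubits:
\begin{equation}
\begin{array}{c|cccc}
\text{block sizes}&1|3&2|2&1|1|2&1|1|1|1\\ \hline
c&14&18&20&22\\
N_{\min}&17&21&22&22
\end{array}
\end{equation}

\section{\label{sec:end}Conclusion and Discussion}

The entanglement content of the Hopf maps extends to any number of qubits. The smallest targets for $n=2,3,4,5,\dots$ are $\bm S^4,\bm S^8,\bm S^{19},\bm S^{35},\dots$. For $n\ge4$ they are reached by the single formula (\ref{eq:map}), which uses only quaternions and gives the Bloch vector and the tangle exactly. This map is not a fibration, although over the Bloch sphere its fibres are still the state spheres of the remaining qubits. Adams' theorem, which ends the sequence of Hopf fibrations, also forces the three additional dimensions.

Some questions are not settled here. For bipartitions with at least three qubits on each side, Theorem \ref{thm:block} reduces $N_{\min}$ to the geometric dimension of a multiple of the Hopf bundle over a complex projective space, which we have not evaluated. Partitions with $b\le s$ are treated only in the fully separable case. The coordinates of section \ref{sec:other} come from existence proofs, and closed formulas like (\ref{eq:map}) would be useful. Finally, we do not know whether a polynomial generalized Hopf map into $\bm S^{2^n+3}$ exists for $n\ge4$.

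\end{document}
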